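\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill $\Box$}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\fH{\mathfrak{H}}
\def\one{\mathbf{1}}
\providecommand{\flr}[1]{\lfloor{#1}\rfloor}
\providecommand{\ceil}[1]{\lceil{#1}\rceil}
\providecommand{\ang}[1]{\langle{#1}\rangle}

\title{Order barriers for stochastic integration with respect to fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
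We determine when a discretization of $\int f'(B)\,dB$ can recover the chain rule for a fractional Brownian motion $B$ with Hurst parameter $H<1/2$. Among all rules that are linear in the integrand and in the path, with arbitrary deterministic nodes, coefficients and counterterms, a convergent sequence exists if and only if $H\ge1/6$. Below $1/6$, no consistent sequence is even tight. At $H=1/6$, averaging over scales removes the Brownian correction almost surely, and the best possible error with $n$ nodes is of order $(\log n)^{-1/2}$. We find the threshold and the order of the minimal error for rules of every degree and every number of stages, and for non-anticipating rules. For a class of Gaussian processes with stationary increments, the threshold takes the form of an integral test.

\bigskip
\noindent{\bf AMS subject classifications:} Primary 60H05, 60G22; secondary 60H07, 65C30.

\noindent{\bf Keywords and phrases:} Fractional Brownian motion, cubic variation, change of variable formula, order barrier, minimal error.
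\end{abstract}

\section{Introduction}

Let $B=\{B(t),t\ge0\}$ be a fractional Brownian motion with Hurst parameter $H<1/2$, and consider the trapezoidal sums
\[
T_n(f,t)=\sum_{j=1}^{\flr{nt}}\frac{f'(B((j-1)/n))+f'(B(j/n))}2\,\big(B(j/n)-B((j-1)/n)\big).
\]
It is known from the work of Gradinaru, Nourdin, Russo and Vallois \cite{GNRV} and of Cheridito and Nualart \cite{CN} that symmetric approximations of this kind converge to $f(B(t))-f(0)$ when $H>1/6$, and fail to do so in general when $H\le1/6$. The obstruction is the signed cubic variation
\[
W_n(t)=\sum_{j=1}^{\flr{nt}}\big(B(j/n)-B((j-1)/n)\big)^3 .
\]
For $H=1/6$ it converges in law to a Brownian motion independent of $B$ (see \cite{NO}), and Nourdin, R\'eveillac and Swanson \cite{NRS} obtained a change of variable formula in law in which this Brownian motion drives a correction term. Burdzy, Nualart and Swanson \cite{BNS}, with the stability of numerical stochastic integration in mind, computed the correlation between the Brownian motions produced by two different sequences of grids. Their description was completed in \cite{NS}.

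Other schemes have other critical values. The value is $1/4$ for midpoint sums \cite{BS,NR} and Wick--Riemann sums \cite{NT}, it is $1/10$ for Simpson's rule \cite{HN}, and it has the form $1/(4\ell+2)$ for the symmetric rules of \cite{GNRV,BNN}. Compensated sums of higher order are studied in \cite{HJT,CP,Liu}. For more general Gaussian processes, Russo and Viens \cite{RV} found when the cubic variation vanishes. Each of these results concerns a prescribed scheme. They leave open whether a critical value reflects a defect of the scheme, which a better grid, a wider stencil, an extrapolation or a renormalization might repair, or a property of the process.

Here we answer this question. We consider all rules of the form
\[
Q(f)=\sum_i\sum_{k\ge1}f^{(k)}(Y_i)\,P_{i,k},
\]
where each $Y_i$ is a linear combination of the values of the path at deterministic nodes, and each $P_{i,k}$ is a polynomial of degree at most $r$ in all of these values. Roughly speaking, the rule has $m$ stages if it evaluates the integrand at $m$ intermediate positions within a step; see Definition \ref{D:rule}. The trapezoidal rule has $(r,m)=(1,0)$, and Simpson's rule has $(r,m)=(1,1)$. We set
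\[
q=2r+1+2m\ceil{r/2},
\]
or $q=r+1$ if only non-anticipating rules are allowed. The error of a rule is $f(B(1))-f(0)-Q(f)$. We prove the following.
\begin{itemize}
\item[(i)] There is a sequence of such rules whose errors tend to zero in probability for all smooth $f$ if and only if $H\ge1/(2q)$.
\item[(ii)] If $H<1/(2q)$, then no sequence that is consistent on smooth paths is tight for all polynomials $f$. There is also no change of variable formula in law with a conditionally centered correction term.
\item[(iii)] The minimal error with $n$ nodes is of order $n^{1/2-qH}$ if $H>1/(2q)$, and of order $(\log n)^{-1/2}$ if $H=1/(2q)$. In the critical case it is attained by an average over dyadic scales, which converges almost surely and uniformly in time.
\item[(iv)] For a Gaussian process whose increments have a variance function $V$ satisfying \eqref{hyp} below, the minimal error is of order $(\int_{1/n}^1V(t)^{-q}\,dt)^{-1/2}$. A convergent sequence of rules exists if and only if $\int_0^1V(t)^{-q}\,dt=\infty$.
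\end{itemize}
Thus $1/6$ is a barrier for every bilinear method, including arbitrary mollifications and Ogawa series. It is also a value at which the ordinary chain rule can still be obtained: if $H=1/6$ and $f\in C^4(\bR)$, then
\begin{equation}\label{intro}
\frac1{N+1}\sum_{k=0}^NT_{2^k}(f,t)\to f(B(t))-f(0)
\end{equation}
almost surely, uniformly in $t\in[0,1]$.

The main new ingredient is the lower bound. The usual bounds for approximating stochastic integrals and equations rest on the conditional variance of the target given the observations (see \cite{Neu}), which is zero here. The known non-existence theorems for $H\le1/4$ concern the L\'evy area of several independent components \cite{CQ,CF,Han}, whereas our target $f(B(1))-f(0)$ exists for every $H$. Our argument has two steps. First, a trace inequality shows that the mean square error of a rule controls the response of that error to a \emph{jump} inserted in the path. Second, on a jump every rule reduces to a classical quadrature formula on $[0,1]$, and Gauss's argument limits the degree of exactness of such a formula. The outcome resembles the order barriers of Dahlquist \cite{Dah} and of Wanner, Hairer and N{\o}rsett \cite{WHN}, with roughness in the role of stability.

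For the upper bound we combine Tur\'an's quadrature formulas \cite{Tur} with the observation of \cite[Corollary 3.6]{BNS} that widely separated grids produce independent errors. Averages over scales are also familiar from almost sure central limit theorems such as \cite{BNT}. For $H>1/(2q)$, the mere existence of convergent rules is known in the main cases from \cite{GNRV,Liu}.

Section 2 collects covariance estimates, defines the rules and proves the trace inequality. The theorems are stated and proved in Section 3. Section 4 applies them to particular schemes and discusses their scope, and two auxiliary lemmas are placed in the Appendix.

\section{Preliminaries}

Throughout, $X=\{X(t),0\le t\le1\}$ is a continuous centered Gaussian process with $X(0)=0$ and $E[(X(t)-X(s))^2]=V(|t-s|)$. We assume that $V\in C[0,1]\cap C^2(0,1]$ and that, for some $c_0>0$,
\begin{equation}\label{hyp}
V'(1)>0,\qquad -t^2V''(t)\ge c_0V(t)\quad\text{for }0<t\le1.
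\end{equation}
In particular, $V$ is increasing and concave. Fractional Brownian motion with $H<1/2$ is the case $V(t)=t^{2H}$.

Let $\fH$ be the completion of the step functions on $[0,1]$ for the inner product $\ang{\one_{[0,s]},\one_{[0,t]}}_\fH=E[X(s)X(t)]$. For $I=[a,b]$ we write $\Delta_I=X(b)-X(a)$. The set of dyadic subintervals of $[0,1]$ of length $2^{-k}$ is denoted by $\cD_k$, and $V_k=V(2^{-k})$. The norm in $L^p(\Omega)$ is $\|\cdot\|_p$. Positive constants $c$ and $C$ may depend on $V$, on the class of rules, and on $p$ and $f$ when these occur. They never depend on the individual rule or on the number of nodes. The symbol $\asymp$ denotes two-sided bounds with such constants.

\subsection{Estimates for the covariance}

\begin{lemma}\label{L:cov}
Let $\eta=c_0/8$.
\begin{enumerate}[(i)]
\item For all $k\ge0$, we have $(1+\eta)V_{k+1}\le V_k\le(2-\eta)V_{k+1}$.
\item For every interval $I$ and every $l\ge0$, we have $\sum_{J\in\cD_l}|\ang{\one_I,\one_J}_\fH|\le2V(|I|)$.
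\item For every step function $u$,
\begin{multline}\label{energy}
\|u\|_\fH^2=\frac14\int_0^1\!\!\int_0^1(u(x)-u(y))^2\,|V''(|x-y|)|\,dx\,dy\\
+\frac12\int_0^1u(x)^2\big(V'(x)+V'(1-x)\big)\,dx.
\end{multline}
In particular, $\|u\|_\fH^2\ge V'(1)\|u\|_{L^2[0,1]}^2$.
\end{enumerate}
\end{lemma}

\pf Let $t=2^{-k}$. Since $V$ is increasing and concave,
\begin{align*}
V(t)-V(t/2)&\ge\int_{t/2}^t(V'(x)-V'(t))\,dx,\\
2V(t/2)-V(t)&\ge\int_{t/2}^t(V'(t/2)-V'(x))\,dx.
\end{align*}
On $[t/2,t]$ we have $-V''\ge c_0V(t/2)t^{-2}$, so both integrals are at least $c_0V(t/2)/8$. This gives (i).

Let $I=[a,b]$ and $v=V(b-a)$. Up to an additive constant, $2E[X(t)\Delta_I]$ equals $V(|t-a|)-V(|t-b|)$. This function is monotone on each of $[0,a]$, $[a,b]$ and $[b,1]$, and on these intervals it takes values in $[-v,0]$, $[-v,v]$ and $[0,v]$, respectively. Its total variation is at most $4v$, which gives (ii).

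For $u=\one_{[a,b]}$, the first term on the right of \eqref{energy} equals
\[
\frac12\int_a^b\big(V'(x-a)-V'(x)+V'(b-x)-V'(1-x)\big)\,dx,
\]
so the right-hand side equals $V(b-a)$. A quadratic form on step functions is determined by its values on indicators of intervals, and (iii) follows. \qed

\medskip

Part (i) implies that, for each $\gamma>0$,
\begin{equation}\label{geom}
\sum_{k=0}^lV_k^{-\gamma}\le C_\gamma V_l^{-\gamma},\qquad\sum_{k=0}^\infty2^{-k}V_k^{-1}<\infty.
\end{equation}
Given an integer $q\ge2$, we define
\[
\lambda_k=2^{-k}V_k^{-q},\qquad\Lambda_N=\sum_{k=0}^N\lambda_k,\qquad\Gamma(n)=\int_{1/n}^1\frac{dt}{V(t)^q},
\]
with $\Lambda_{-1}=0$. Both $\lambda_{k+1}$ and the integral of $V^{-q}$ over $[2^{-k-1},2^{-k}]$ are comparable to $\lambda_k$. Hence
\begin{equation}\label{LG}
\Lambda_N\asymp\Gamma(n)\quad\text{whenever $n\ge2$ and $n/2\le2^N\le4n$.}
\end{equation}

\subsection{Quadrature rules}

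If $F$ is a polynomial in finitely many values of $X$, then $F[h]$ denotes the same polynomial evaluated on a path $h$ with $h(0)=0$. For $s\in(0,1)$, let $h_s=\one_{(s,1]}$ be the path with a unit jump at time $s$.

\begin{defn}\label{D:rule}
Let $r\ge1$ and $m\ge0$ be integers. A \emph{rule of degree $r$} with nodes $0<t_1<\dots<t_n=1$ is a finite sum
\begin{equation}\label{rule}
Q(f)=\sum_i\sum_{k\ge1}f^{(k)}(Y_i)\,P_{i,k},
\end{equation}
where each $Y_i$ is a linear combination of $X(t_1),\dots,X(t_n)$, and each $P_{i,k}$ is a polynomial of degree at most $r$ in these variables. The nodes and all coefficients are deterministic and do not depend on $f$. They may depend on $V$. The \emph{error} of the rule is
\[
R(f)=f(X(1))-f(0)-Q(f).
\]
The rule belongs to the class $\cC(r,m)$ if, for every $s\in(0,1)$, the numbers $Y_i[h_s]$ take at most $m$ distinct values other than $0$ and $1$. It belongs to the class $\cF(r)$ of \emph{non-anticipating} rules if each $Y_i$ equals $X(u_i)$ for some $u_i\in\{0,t_1,\dots,t_n\}$, and each $P_{i,k}$ is a polynomial in the increments $X(t_l)-X(u_i)$ with $t_l>u_i$.
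\end{defn}

Any rule of degree $r$ that evaluates the derivatives of $f$ only at values of the path belongs to $\cC(r,0)$. A rule that also uses the points $X(a)+\theta_\mu\Delta_{[a,b]}$, for $m$ fixed numbers $\theta_1,\dots,\theta_m$ and any collection of intervals $[a,b]$, belongs to $\cC(r,m)$. No locality, symmetry or boundedness of the coefficients is required. The terms $k=0$ are excluded from \eqref{rule} because they would allow the rule $f(X(1))-f(0)$.

From now on, $\cK$ is one of these classes, $\cK_n$ is the set of rules in $\cK$ with at most $n$ nodes, and
\begin{equation}\label{q}
q=\begin{cases}2r+1+2m\ceil{r/2}&\text{if }\cK=\cC(r,m),\\ r+1&\text{if }\cK=\cF(r).\end{cases}
\end{equation}

Suppose that $\deg P_{i,k}\le k$ for all $i$ and $k$. Then $R(x^j)$ has degree at most $j$, and we denote its homogeneous part of degree $j$ by $R^\circ(x^j)$. A sequence of such rules is called \emph{consistent} if $R_n^\circ(x^j)[h]\to0$ for all $j\le q$ and all $h\in C^1[0,1]$ with $h(0)=0$. When each $P_{i,k}$ is homogeneous of degree $k$, this only says that the rules converge to the right value on smooth deterministic paths. Adding counterterms of lower degree does not affect consistency.

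\subsection{Wiener chaos and a trace inequality}

Let $D$ and $\delta$ be the derivative and divergence operators associated with $X$, and let $\|\cdot\|_{1,p}$ be the norm of $\mathbb D^{1,p}$. We use two facts from \cite[Sections 1.3 and 1.5]{Nua}. For $p\ge2$,
\begin{align}
\delta(F\one_I)&=F\Delta_I-\ang{DF,\one_I}_\fH,&&F\in\mathbb D^{1,2},\label{ibp}\\
\|\delta(u)\|_p^2&\le C\big\|\,\|u\|_\fH^2+\|Du\|_{\fH^{\otimes2}}^2\big\|_{p/2},&&u\in\mathbb D^{1,p}(\fH).\label{meyer}
\end{align}
If $F$ is a polynomial of degree at most $d$ in Gaussian variables, then $\|F\|_4\le C_d\|F\|_2$ (see \cite[Theorem 5.10]{Jan}). By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
P\big(|F|\ge\tfrac12\|F\|_2\big)\ge c_d>0.
\end{equation}
Consequently, a tight sequence of such polynomials is bounded in $L^4(\Omega)$.

Let $F$ be a polynomial in $X(t_1),\dots,X(t_n)$. By Stroock's formula (see \cite[Section 2.7]{NP}), the kernel of its projection on the $j$th Wiener chaos is $U=E[D^jF]/j!$, and
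\begin{equation}\label{chaos}
\|U\|_{\fH^{\otimes j}}\le\|F\|_2.
\end{equation}
This kernel is a symmetric step function on $[0,1]^j$, constant on products of the open intervals between consecutive nodes. Since $D_sX(t)=h_s(t)$ when $s\ne t$, for every $s$ that is not a node we have
\begin{equation}\label{diag}
\tau U(s):=U(s,\dots,s)=\text{the coefficient of $z^j$ in }E\big[F[X+zh_s]\big].
\end{equation}
Let $\tau_NU(s)$ be the average of $U$ over $I^j$, where $I\in\cD_N$ contains $s$, and let $\tau_{-1}U=0$.

\begin{lemma}\label{L:trace}
Let $1\le j\le q$ and $-1\le M<N$. For every step function $U$ on $[0,1]^j$,
\[
\int_0^1|\tau_NU(s)-\tau_MU(s)|^2\,ds\le C(\Lambda_N-\Lambda_M)\,\|U\|_{\fH^{\otimes j}}^2 .
\]
\end{lemma}

\pf Let $\{e_\alpha\}$ be the Haar basis of $L^2[0,1]$, and let $|\alpha|$ be the level of $e_\alpha$. The constant function has level $0$. A function of level $k\ge1$ is supported on an interval of $\cD_{k-1}$, where it has modulus $2^{(k-1)/2}$. Put $a_\alpha=2^{|\alpha|}V_{|\alpha|}$. We first claim that, for step functions $u$,
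\begin{equation}\label{haar}
\sum_\alpha a_\alpha\ang{u,e_\alpha}_{L^2}^2\le C\|u\|_\fH^2.
\end{equation}
The term of level $0$ is controlled by the last assertion of Lemma \ref{L:cov}. If $e_\alpha$ has level $k\ge1$ and support $I$, then Bessel's inequality on $I$ gives
\[
\ang{u,e_\alpha}_{L^2}^2\le2^{k-2}\int_I\int_I(u(x)-u(y))^2\,dx\,dy.
\]
The terms of positive level therefore add up to at most
\[
\int_0^1\!\!\int_0^1(u(x)-u(y))^2\sum_{k\ge1:\ 2^{1-k}\ge|x-y|}4^{k-1}V_k\,dx\,dy.
\]
Each term of the inner sum is at least twice the preceding one. The last term is at most $V(|x-y|)|x-y|^{-2}\le c_0^{-1}|V''(|x-y|)|$. Now \eqref{haar} follows from \eqref{energy}.

Inequality \eqref{haar} says that a certain operator from $\fH$ to $\ell^2$ is bounded. Its $j$th tensor power is then bounded as well, so that
\begin{equation}\label{haarj}
\sum_{\alpha_1,\dots,\alpha_j}a_{\alpha_1}\cdots a_{\alpha_j}\ang{U,e_{\alpha_1}\otimes\dots\otimes e_{\alpha_j}}_{L^2}^2\le C\|U\|_{\fH^{\otimes j}}^2.
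\end{equation}
Moreover,
\[
\tau_NU-\tau_MU=\sum_{M<\max_i|\alpha_i|\le N}\ang{U,e_{\alpha_1}\otimes\dots\otimes e_{\alpha_j}}_{L^2}\,e_{\alpha_1}\cdots e_{\alpha_j}.
\]
Define $K_N(s,s')=\sum_{|\alpha|\le N}a_\alpha^{-1}e_\alpha(s)e_\alpha(s')$ and $K_{-1}=0$. By \eqref{haarj} and the Cauchy--Schwarz inequality, for $\psi\in L^2[0,1]$,
\begin{equation}\label{dual}
\ang{\psi,\tau_NU-\tau_MU}_{L^2}^2\le C\|U\|_{\fH^{\otimes j}}^2\iint\psi(s)\psi(s')(K_N^j-K_M^j)(s,s')\,ds\,ds'.
\end{equation}
Let $\chi_k(s,s')$ be the indicator that $s$ and $s'$ lie in the same interval of $\cD_{k-1}$, with $\chi_0=1$. Then $|K_k-K_{k-1}|\le\chi_kV_k^{-1}$ almost everywhere, and \eqref{geom} gives $|K_k|+|K_{k-1}|\le CV_k^{-1}$. It follows that
\[
|K_k^j-K_{k-1}^j|\le C\chi_kV_k^{-j}\le C\chi_kV_k^{-q}.
\]
Since $\int_0^1\chi_k(s,s')\,ds'\le2^{1-k}$, we obtain
\[
\int_0^1|K_N^j-K_M^j|(s,s')\,ds'\le C(\Lambda_N-\Lambda_M)
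\]
for almost every $s$. By Schur's test, the double integral in \eqref{dual} is at most $C(\Lambda_N-\Lambda_M)\|\psi\|_{L^2}^2$, and the lemma follows by duality. \qed

\medskip

For $V(t)=t^{2H}$, the bound $\sup_N\Lambda_N<\infty$ means that $2qH<1$. This is the condition of Dobrushin and Major \cite{DM} and Taqqu \cite{Taq} for the existence of the $q$th Wick power of a noise with covariance $|t|^{-2H}$. The kernel $K_N$ is a dyadic substitute for that covariance.

\section{Main results and proofs}

We measure the error of a rule on finitely many monomials, by setting
\[
e_n(\cK)=\inf_{Q\in\cK_n}\ \max_{r<j\le q}\|R(x^j)\|_2.
\]
Using so few test functions makes the lower bounds stronger. The upper bound will be proved for all sufficiently smooth $f$ in Theorem \ref{T:avg}.

\begin{thm}\label{T:main}
Assume \eqref{hyp}. Let $\cK$ be $\cC(r,m)$ or $\cF(r)$, and let $q$ be given by \eqref{q}. Then, for $n\ge2$,
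\[
e_n(\cK)\asymp\bigg(\int_{1/n}^1\frac{dt}{V(t)^q}\bigg)^{-1/2}.
\]
Moreover, for every $Q\in\cK_n$ there is $j\in\{r+1,\dots,q\}$ such that
\begin{equation}\label{prob}
P\big(|R(x^j)|\ge c\,\Gamma(n)^{-1/2}\big)\ge c.
\end{equation}
\end{thm}

The lower bound depends on the following algebraic fact.

\begin{lemma}\label{L:jump}
Let $Q\in\cK$, and let $U_j$ be the kernel of $R(x^j)$ in the $j$th Wiener chaos. For every $s\in(0,1)$ that is not a node,
\[
\sum_{j=r+1}^q|\tau U_j(s)|^2\ge c.
\]
\end{lemma}

\pf Put $\theta_i=Y_i[h_s]$, and write
\[
P_{i,k}[X+zh_s]=\sum_{l=0}^rz^lP_{i,k,l}.
\]
Let $j>r$ and $(j)_k=j(j-1)\cdots(j-k+1)$. The coefficient of $z^j$ in
\[
(j)_k\,(Y_i+z\theta_i)^{j-k}\,P_{i,k}[X+zh_s]
\]
vanishes if $k>r$. For $k\le r$ it equals
\[
\sum_{l=k}^r(j)_k\binom{j-k}{j-l}\theta_i^{\,j-l}Y_i^{l-k}P_{i,k,l}
=\sum_{l=k}^r(j)_l\,\theta_i^{\,j-l}\,\frac{Y_i^{l-k}P_{i,k,l}}{(l-k)!}.
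\]
The coefficient of $z^j$ in $(X(1)+z)^j$ is $1$. Hence, by \eqref{diag},
\[
\tau U_j(s)=1-\sum_i\sum_{l=1}^r\gamma_{i,l}\,(j)_l\,\theta_i^{\,j-l},\qquad
\gamma_{i,l}=\sum_{k=1}^l\frac{E[Y_i^{l-k}P_{i,k,l}]}{(l-k)!}.
\]
The numbers $\gamma_{i,l}$ do not depend on $j$. Thus, for any polynomial $\varphi(x)=\sum_{j=r+1}^q\varphi_jx^j$,
\begin{equation}\label{jump}
\sum_{j=r+1}^q\varphi_j\,\tau U_j(s)=\varphi(1)-\sum_i\sum_{l=1}^r\gamma_{i,l}\,\varphi^{(l)}(\theta_i).
\end{equation}

Suppose first that $\cK=\cC(r,m)$. Let $\Xi$ be the set of values of the $\theta_i$ other than $0$ and $1$. Define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(x)=A\,x^r(1-x)^r\prod_{\theta\in\Xi}(x-\theta)^{2\ceil{r/2}},
\]
where $A>0$ is chosen so that $\varphi(1)=1$. This polynomial involves only the powers $r+1,\dots,q$, and the double sum in \eqref{jump} vanishes. Since $\varphi'\ge0$ on $[0,1]$, we have $\int_0^1|\varphi'|=1$. All norms on a finite-dimensional space are equivalent, so $\sum_j\varphi_j^2$ is bounded by a constant depending only on $q$. The Cauchy--Schwarz inequality applied to \eqref{jump} gives the result.

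Now suppose that $\cK=\cF(r)$, and take $\varphi(x)=x^{r+1}$. If $u_i<s$, then $\theta_i=0$, and $\varphi^{(l)}(0)=0$ for $l\le r$. If $u_i>s$, then the jump does not change $P_{i,k}$, so $\gamma_{i,l}=0$ for $l\ge1$. Therefore $\tau U_{r+1}(s)=1$. \qed

\medskip

\noindent\textbf{Proof of the lower bound in Theorem \ref{T:main}.} Let $Q\in\cK_n$, and choose $N$ with $2n\le2^N<4n$. Let $G$ be the union of the intervals of $\cD_N$ that have no node in their interior. Then $G$ has measure at least $1/2$, and $\tau_NU_j=\tau U_j$ almost everywhere on $G$. By Lemma \ref{L:jump}, Lemma \ref{L:trace} with $M=-1$, and \eqref{chaos},
\[
\frac c2\le\sum_{j=r+1}^q\int_0^1|\tau_NU_j(s)|^2\,ds\le C\Lambda_N\sum_{j=r+1}^q\|R(x^j)\|_2^2.
\]
Together with \eqref{LG}, this proves the lower bound for $e_n(\cK)$. Since $R(x^j)$ has degree at most $q+r$, \eqref{prob} follows from \eqref{PZ}. \qed

\medskip

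When $\Gamma$ is bounded, Theorem \ref{T:main} excludes convergence in probability to $f(X(1))-f(0)$. The next theorem also excludes the weaker kinds of convergence found in \cite{BS,NR,NRS,BNN}.

\begin{thm}\label{T:div}
Assume \eqref{hyp} and $\int_0^1V(t)^{-q}\,dt<\infty$. Let $\{Q_n\}$ be any sequence in $\cK$, with no restriction on the numbers of nodes, and put $Z_n=(R_n(x^j))_{r<j\le q}$.
\begin{enumerate}[(i)]
\item If $\{Q_n\}$ is consistent, then no subsequence of $\{Z_n\}$ is tight.
\item The pair $(X,Z_n)$ cannot converge in law to a pair $(X,Z)$ with $E[Z\mid X]=0$.
\end{enumerate}
\end{thm}

\pf Suppose that (i) or (ii) fails. After passing to a subsequence, $\{Z_n\}$ is tight, and hence bounded in $L^4(\Omega)$. Let $U_{n,j}$ be the kernel of $R_n(x^j)$ in the $j$th chaos. By \eqref{chaos}, these kernels are bounded in $\fH^{\otimes j}$. By \eqref{haarj}, they are also bounded in $L^2([0,1]^j)$. We claim that, for each fixed $M$,
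\begin{equation}\label{weak}
\tau_MU_{n,j}\to0\quad\text{in }L^2[0,1].
\end{equation}

In case (i), let $g\in C[0,1]$ and $h(t)=\int_0^tg(s)\,ds$. As in \eqref{diag}, $\ang{U_{n,j},g^{\otimes j}}_{L^2}$ is the coefficient of $z^j$ in $E[R_n(x^j)[X+zh]]$. This coefficient is $R_n^\circ(x^j)[h]$, which tends to zero. The functions $g^{\otimes j}$ span a dense subspace of the symmetric functions in $L^2([0,1]^j)$. Thus $U_{n,j}\to0$ weakly in $L^2([0,1]^j)$.

In case (ii), uniform integrability gives $E[Z_n\Phi(X)]\to E[Z\Phi(X)]=0$ for every bounded continuous functional $\Phi$. Hence $Z_n\to0$ weakly in $L^2(\Omega)$, and $U_{n,j}\to0$ weakly in $\fH^{\otimes j}$. On both of these spaces, $\tau_M$ is a bounded operator of finite rank, so \eqref{weak} holds in either case.

For fixed $n$, we have $\tau_NU_{n,j}\to\tau U_{n,j}$ almost everywhere as $N\to\infty$. By Lemma \ref{L:trace} and Fatou's lemma,
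\[
\int_0^1|\tau U_{n,j}(s)-\tau_MU_{n,j}(s)|^2\,ds\le C'\sum_{k>M}\lambda_k,
\]
where $C'$ does not depend on $n$ or $M$. The series $\sum_k\lambda_k$ converges by \eqref{LG}. Letting $n\to\infty$ and then $M\to\infty$, we find that $\tau U_{n,j}\to0$ in $L^2[0,1]$ for $r<j\le q$. This contradicts Lemma \ref{L:jump}. \qed

\medskip

We now construct rules that attain the lower bound, beginning with a single interval. Put $\beta=(q-1)/2$. Let $C^\ell_{\rm pol}$ be the set of $f\in C^\ell(\bR)$ whose derivatives of order at most $\ell$ grow at most polynomially.

\begin{lemma}\label{L:step}
There are an integer $\ell$ and, for each dyadic interval $I=[a,b]$, an expression $S_I(f)$ of the form \eqref{rule} in $X(a)$ and $X(b)$, with the following properties.
\begin{enumerate}[(i)]
\item Every finite linear combination of the $S_I$ belongs to $\cK$, and $S_I$ evaluates the derivatives of $f$ only at points between $X(a)$ and $X(b)$.
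\item If $f\in C^\ell_{\rm pol}$, then
\begin{equation}\label{step}
f(X(b))-f(X(a))-S_I(f)=\delta(\Theta_I\one_I)+\rho_I,
\end{equation}
where, for all $p\ge2$ and $k\ge0$,
\begin{equation}\label{stepest}
\max_{I\in\cD_k}\|\Theta_I\|_{1,p}\le CV_k^\beta,\qquad\sum_{I\in\cD_k}\|\rho_I\|_p\le CV_k^\beta.
\end{equation}
\end{enumerate}
If $\cK=\cC(r,m)$, one may take $\ell=q+1$, and $S_I$ does not depend on $V$.
\end{lemma}

\pf Let $I=[a,b]\in\cD_k$ and $v=V_k$.

Suppose first that $\cK=\cC(r,m)$, so that $\beta\ge1$ is an integer. With $L$, $\theta_\mu$ and $w_{\mu,l}$ as in Lemma \ref{L:turan} of the Appendix, define
\begin{equation}\label{SI}
S_I(f)=\sum_{\mu=0}^{m+1}\sum_{l=1}^rw_{\mu,l}\,\Delta_I^l\,f^{(l)}(X(a)+\theta_\mu\Delta_I).
\end{equation}
Property (i) is clear. Let $\bar X_I=(X(a)+X(b))/2$. The left-hand side of \eqref{step} equals $\Psi(\bar X_I,\Delta_I)$, where $\Psi(x,y)$ is the value of $L$ on the function $u\mapsto f(x+(u-\frac12)y)$. By Lemma \ref{L:turan}, $\Psi$ is odd in $y$, and $\Psi(x,y)=y\,G(x,y^2)$, where
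\[
G(x,w)=w^\beta\int_0^1\kappa(u)\,f^{(q)}\big(x+(u-\tfrac12)\sqrt w\big)\,du,\qquad w\ge0.
\]
For $f\in C^{q+1}_{\rm pol}$, the function $G$ is continuously differentiable, and
\[
|G|+|\partial_xG|+w|\partial_wG|\le Cw^\beta(1+|x|+w)^C.
\]
Define
\[
\Theta(x,y)=\int_0^\infty G(x,y^2+2vu)\,e^{-u}\,du.
\]
Integrating by parts in $u$ gives $v\,\partial_y\Theta=y(\Theta-G(x,y^2))$, that is,
\begin{equation}\label{stein}
\Psi=y\,\Theta-v\,\partial_y\Theta.
\end{equation}
Since $v\le V(1)$, the bounds on $G$ yield
\begin{align*}
|\Theta|+|\partial_x\Theta|&\le C(y^2+v)^\beta(1+|x|+|y|)^C,\\
|\partial_y\Theta|&\le C|y|(y^2+v)^{\beta-1}(1+|x|+|y|)^C.
\end{align*}
Let $\Theta_I=\Theta(\bar X_I,\Delta_I)$. We have $\|D\bar X_I\|_\fH^2\le V(1)$ and $\|D\Delta_I\|_\fH^2=v$, so $\|\Theta_I\|_{1,p}\le Cv^\beta$. By \eqref{ibp} and \eqref{stein}, equation \eqref{step} holds with
\[
\rho_I=E[\bar X_I\Delta_I]\,\partial_x\Theta(\bar X_I,\Delta_I)=\tfrac12\big(V(b)-V(a)\big)\,\partial_x\Theta(\bar X_I,\Delta_I).
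\]
The factors $V(b)-V(a)$ are positive and add up to $V(1)$ over $\cD_k$. This proves \eqref{stepest}.

Now suppose that $\cK=\cF(r)$, so that $\beta=r/2$. By Lemma \ref{L:cov} (i), we may fix $d>r$ such that $2^kV_k^{(d+1)/2}\le CV_k^\beta$ for all $k$. Take $\ell=2d$. Taylor's formula gives
\[
f(X(b))-f(X(a))=\sum_{l=1}^d\frac1{l!}f^{(l)}(X(a))\Delta_I^l+\rho_I,\qquad\|\rho_I\|_p\le Cv^{(d+1)/2},
\]
so the second bound in \eqref{stepest} holds. For $l\ge2$, \eqref{ibp} shows that
\begin{multline*}
g(X(a))\Delta_I^l=\delta\big(g(X(a))\Delta_I^{l-1}\one_I\big)+(l-1)v\,g(X(a))\Delta_I^{l-2}\\
+E[X(a)\Delta_I]\,g'(X(a))\Delta_I^{l-1}.
\end{multline*}
Apply this identity repeatedly to every term outside a divergence in which the exponent of $\Delta_I$ exceeds $r$. The procedure stops after a bounded number of steps. The terms left outside the divergence have the form $\sum_{i\ge1}f^{(i)}(X(a))P_i(\Delta_I)$, where the $P_i$ have degree at most $r$ and do not depend on $f$. We take their sum as $S_I(f)$. The terms inside the divergence are bounded multiples of $f^{(i)}(X(a))\Delta_I^{l-1}\one_I$ with $i<\ell$ and $l-1\ge r$. Hence $\|\Theta_I\|_{1,p}\le Cv^{r/2}$. \qed

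\medskip

The rules in the second half of this proof are a variant of the Wick--Riemann sums of \cite{NT,HJT,Liu}. In both cases, we define
\begin{equation}\label{avg}
Q_k(f,t)=\sum_{I\in\cD_k,\ I\subset[0,t]}S_I(f),\qquad
\bar Q_N(f,t)=\frac1{\Lambda_N}\sum_{k=0}^N\lambda_kQ_k(f,t).
\end{equation}
The dyadic grids are nested, so $\bar Q_N(\cdot,1)$ is a rule in $\cK$ with $2^N$ nodes.

\begin{thm}\label{T:avg}
Assume \eqref{hyp}, and let $\ell$ be as in Lemma \ref{L:step}.
\begin{enumerate}[(i)]
\item For all $f\in C^\ell_{\rm pol}$ and $p\ge2$,
\[
\|f(X(1))-f(0)-\bar Q_N(f,1)\|_p\le C\Lambda_N^{-1/2}.
\]
\item If $\int_0^1V(t)^{-q}\,dt=\infty$, then for every $f\in C^\ell(\bR)$, almost surely,
\[
\lim_{N\to\infty}\ \sup_{0\le t\le1}|f(X(t))-f(0)-\bar Q_N(f,t)|=0.
\]
\end{enumerate}
\end{thm}

\pf Let $f\in C^\ell_{\rm pol}$. We may assume that $p>2$. Put
\[
R_k(t)=f\big(X(2^{-k}\flr{2^kt})\big)-f(0)-Q_k(f,t)=\sum_{I\in\cD_k,\ I\subset[0,t]}\big(\delta(\Theta_I\one_I)+\rho_I\big).
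\]
We will show that, for $0\le M\le N$,
\begin{equation}\label{block}
\bigg\|\sup_{0\le t\le1}\Big|\sum_{k=M}^N\lambda_kR_k(t)\Big|\bigg\|_p\le C\bigg(\sum_{k=M}^N\lambda_k\bigg)^{1/2}.
\end{equation}
Since $\lambda_kV_k^{2\beta}=2^{-k}V_k^{-1}$, it follows from \eqref{stepest} and \eqref{geom} that the terms $\rho_I$ contribute at most
\[
C\sum_{k=M}^N\lambda_kV_k^\beta\le C\bigg(\sum_{k=M}^N\lambda_k\bigg)^{1/2}\bigg(\sum_{k=0}^\infty2^{-k}V_k^{-1}\bigg)^{1/2}\le C\bigg(\sum_{k=M}^N\lambda_k\bigg)^{1/2}.
\]

For $I\in\cD_k$, write $\lambda_I=\lambda_k$ and $V_I=V_k$. Let $\cA$ be any subfamily of $\cD_M\cup\dots\cup\cD_N$, and let $u=\sum_{I\in\cA}\lambda_I\Theta_I\one_I$. Then
\[
\|u\|_\fH^2+\|Du\|_{\fH^{\otimes2}}^2=\sum_{I,J\in\cA}\lambda_I\lambda_J\ang{\one_I,\one_J}_\fH\big(\Theta_I\Theta_J+\ang{D\Theta_I,D\Theta_J}_\fH\big).
\]
By \eqref{meyer}, H\"older's inequality and \eqref{stepest},
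\[
\|\delta(u)\|_p^2\le C\sum_{I,J\in\cA}\lambda_I\lambda_JV_I^\beta V_J^\beta\,|\ang{\one_I,\one_J}_\fH|.
\]
By symmetry, it is enough to sum over the pairs with $|J|\le|I|$. Applying Lemma \ref{L:cov} (ii) at each level of $J$, we obtain
\[
\|\delta(u)\|_p^2\le C\sum_{I\in\cA}\sigma_I,\qquad\text{where }\sigma_I=\lambda_kV_k^{\beta+1}\sum_{l=k}^N\lambda_lV_l^\beta\quad\text{for }I\in\cD_k.
\]
Now $2^k\lambda_kV_k^{\beta+1}=V_k^{-\beta}$. Therefore, by \eqref{geom},
\[
\sum_{k=M}^N\sum_{I\in\cD_k}\sigma_I=\sum_{l=M}^N\lambda_lV_l^\beta\sum_{k=M}^lV_k^{-\beta}\le C\sum_{l=M}^N\lambda_l.
\]
Order the intervals by their right endpoints. Those contained in $[0,t]$ form an initial segment, so Lemma \ref{L:max} completes the proof of \eqref{block}. Taking $M=0$ and $t=1$ proves (i).

For (ii), note that $\Lambda_N\to\infty$. In view of \eqref{block}, Lemma \ref{L:max} applies to the random functions $\lambda_kR_k$, with the supremum norm. For all large $i$, it shows that
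\[
\zeta_i=\max_{N:\ \Lambda_N\le2^i}\ \sup_{0\le t\le1}\Big|\sum_{k=0}^N\lambda_kR_k(t)\Big|
\]
satisfies $\|\zeta_i\|_p\le C2^{i/2}$. Thus $\sum_iE[(2^{-i}\zeta_i)^p]<\infty$, and $2^{-i}\zeta_i\to0$ almost surely. It follows that $\Lambda_N^{-1}\sum_{k\le N}\lambda_kR_k\to0$ uniformly, almost surely. By continuity, $f(X(2^{-k}\flr{2^kt}))\to f(X(t))$ uniformly in $t$, and so do the weighted averages of this sequence. This proves (ii) for $f\in C^\ell_{\rm pol}$.

Finally, on the event $\{\sup_t|X(t)|<A\}$, all of the quantities involved depend only on the restriction of $f$ to $[-A,A]$. The growth condition can therefore be removed by a cutoff. \qed

\medskip

\noindent\textbf{Proof of the upper bound in Theorem \ref{T:main}.} Choose $N$ with $n/2<2^N\le n$. Then $\bar Q_N(\cdot,1)\in\cK_n$, and the bound follows from Theorem \ref{T:avg} (i) and \eqref{LG}. \qed

\medskip

Combining \eqref{prob} with Theorem \ref{T:avg} (ii), we obtain the integral test.

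\begin{cor}\label{C:test}
Under \eqref{hyp}, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\int_0^1V(t)^{-q}\,dt=\infty$.
\item There is a sequence in $\cK$ such that $R_n(f)\to0$ in probability for every polynomial $f$.
\item There is a sequence in $\cK$ such that $R_n(f)\to0$ almost surely for every $f\in C^\infty(\bR)$.
\end{enumerate}
For fractional Brownian motion with $H<1/2$, they hold if and only if $H\ge1/(2q)$, and
\[
e_n(\cK)\asymp\begin{cases}n^{1/2-qH}&\text{if }H>1/(2q),\\(\log n)^{-1/2}&\text{if }H=1/(2q),\\1&\text{if }H<1/(2q).\end{cases}
\]
\end{cor}

\section{Remarks and examples}

Unless stated otherwise, $X=B$ is a fractional Brownian motion in this section. At the critical value $H=1/(2q)$, all of the weights $\lambda_k$ equal $1$, so \eqref{avg} is an arithmetic mean.

\begin{expl}
The table lists some classes, the basic rule $S_I$ used for each of them, and the exact range of $H$ in which the chain rule can be recovered.
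\begin{center}
\begin{tabular}{llll}
Class & Basic rule & $q$ & Range\\\hline
$\cC(1,0)$ & trapezoidal & $3$ & $H\ge1/6$\\
$\cC(1,1)$ & Simpson & $5$ & $H\ge1/10$\\
$\cC(1,m)$ & Lobatto & $2m+3$ & $H\ge1/(4m+6)$\\
$\cC(r,0)$ & two-point Hermite & $2r+1$ & $H\ge1/(4r+2)$\\
$\cF(r)$ & Wick-corrected Taylor & $r+1$ & $H\ge1/(2r+2)$
\end{tabular}
\end{center}
For the first row, Theorem \ref{T:avg} (ii) gives \eqref{intro}. When $H>1/(2q)$, we have $\lambda_N\asymp\Lambda_N$, and \eqref{block} with $M=N$ shows that a single grid already attains the order of the minimal error. In particular, the trapezoidal rule has optimal order in $\cC(1,0)$ for $1/6<H<1/2$.

The table can also be read in the other direction. For a given $H$, if the derivatives of $f$ may be evaluated only along the path, then the smallest degree of a convergent sequence of rules is $\ceil{1/(4H)-1/2}$. For non-anticipating rules it is $\ceil{1/(2H)}-1$. \qed
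\end{expl}

\begin{expl}
Consider approximations of the form
\[
Q(f)=\iint f'(B(s))\,B(t)\,\mu(ds,dt),
\]
where $\mu$ is a finite signed measure on $[0,1]^2$. Moving the mass of $\mu$ to a fine grid produces a rule in $\cC(1,0)$. For $j\le3$, this changes $Q(x^j)$ arbitrarily little, both in $L^2(\Omega)$ and uniformly on the unit ball of $C^1[0,1]$. Hence Theorem \ref{T:div} applies to sequences of such approximations.

For instance, let $\{g_k\}$ be any orthonormal basis of $L^2[0,1]$ consisting of functions of bounded variation. The partial sums of the series of Ogawa \cite{Oga},
\[
\sum_k\int_0^1f'(B(s))g_k(s)\,ds\int_0^1g_k(t)\,dB(t),
\]
have the above form after an integration by parts, and they are consistent by Parseval's identity. If $H<1/6$, then along no subsequence are they tight for both $f(x)=x^2$ and $f(x)=x^3$. The same holds for $\int_0^1f'(B(s))(B*\phi_\varepsilon)'(s)\,ds$ as $\varepsilon\to0$, for every smooth compactly supported mollifier $\phi$, where $B$ is extended by constants outside $[0,1]$. \qed
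\end{expl}

\begin{expl}
Let $H=1/6$, and let $w_1,\dots,w_n$ be real numbers with sum $1$. The rule $\sum_aw_aT_a(\cdot,1)$ belongs to $\cC(1,0)$ and has at most $n^2$ nodes. Its errors are $R(x^2)=0$ and $R(x^3)=-\frac12\sum_aw_aW_a(1)$. By Theorems \ref{T:main} and \ref{T:avg},
\[
\inf_{w_1+\dots+w_n=1}E\bigg[\Big(\sum_{a=1}^nw_aW_a(1)\Big)^2\bigg]\asymp\frac1{\log n}.
\]
The correlations between pairs of grids were computed in \cite{BNS,NS}. This estimate describes their combined effect: the first $n$ grids reduce the variance only as much as about $\log n$ independent ones would. \qed
\end{expl}

\begin{expl}
Let $V(t)=t^{1/3}(\log(A/t))^\gamma$, where $\gamma\in\bR$. If $A$ is large enough, then \eqref{hyp} holds, and \eqref{energy} shows that a corresponding Gaussian process exists. By the criterion of \cite{RV}, its regularized cubic variation vanishes in mean square if and only if $\gamma<0$. By Corollary \ref{C:test}, the chain rule can be recovered in $\cC(1,0)$ if and only if $\gamma\le1/3$. Averaging over scales therefore reaches processes strictly rougher than fractional Brownian motion with $H=1/6$. For $\gamma=1/3$, the minimal error is of order $(\log\log n)^{-1/2}$. \qed
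\end{expl}

\begin{rmk}
Suppose that a rule in $\cK_n$ is chosen at random, independently of $X$. Conditioning on the choice shows that \eqref{prob} remains true, with a smaller constant. Independence cannot be dropped. Along the successive hitting times of $\varepsilon\mathbb Z$, used for a related purpose by Khoshnevisan and Lewis \cite{KL}, the trapezoidal sums collapse to trapezoidal sums in the space variable, and they converge for every continuous path. Thus, when $H<1/6$, a convergent method must adapt its nodes to the path, use weights of higher degree, or evaluate the integrand off the path. \qed
\end{rmk}

We have determined $e_n(\cK)$ only up to constant factors. We do not know whether $\sqrt{\log n}\,e_n(\cK)$ converges in the critical case, even for $\cK=\cC(1,0)$.

\section{Appendix}

The two lemmas below are classical, and we give their short proofs. The first is the version of Tur\'an's formula \cite{Tur} that includes the endpoints.

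\begin{lemma}\label{L:turan}
Let $q=2r+1+2m\ceil{r/2}$. There are points $0=\theta_0<\theta_1<\dots<\theta_{m+1}=1$ and real numbers $w_{\mu,l}$ such that the functional
\[
L(\varphi)=\varphi(1)-\varphi(0)-\sum_{\mu=0}^{m+1}\sum_{l=1}^rw_{\mu,l}\,\varphi^{(l)}(\theta_\mu)
\]
satisfies, for some bounded function $\kappa$ and all $\varphi\in C^q[0,1]$,
\[
L(\varphi(1-\cdot))=-L(\varphi),\qquad L(\varphi)=\int_0^1\kappa(u)\varphi^{(q)}(u)\,du.
\]
\end{lemma}

\pf Let $\nu=\ceil{r/2}$ and $\pi(x)=x^r(1-x)^r$. By strict convexity and coercivity, a unique monic real polynomial $\omega$ of degree $m$ minimizes $\int_0^1\pi\omega^{2\nu}$. It satisfies $\int_0^1\pi\omega^{2\nu-1}g=0$ for all polynomials $g$ of degree less than $m$. Hence $\omega$ changes sign at $m$ points $\theta_1<\dots<\theta_m$ of $(0,1)$. By uniqueness, these points are symmetric about $1/2$.

Let $\Pi g$ be the Hermite interpolant of $g$ with multiplicity $r$ at $0$ and $1$, and with multiplicity $2\nu-1\le r$ at $\theta_1,\dots,\theta_m$. Define
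\[
L(\varphi)=\int_0^1(\varphi'-\Pi\varphi').
\]
This functional has the required form, and it changes sign under reflection because $\Pi$ commutes with reflection. If $\deg\varphi\le q-1$, then $\varphi'-\Pi\varphi'=\pi\omega^{2\nu-1}g$ with
\[
\deg g\le q-2-2r-m(2\nu-1)=m-1.
\]
Thus $L(\varphi)=0$. The integral representation now follows by applying $L$ to Taylor's formula with integral remainder. \qed

\medskip

The second lemma is a case of the maximal inequality of M\'oricz \cite{Mor}.

\begin{lemma}\label{L:max}
Let $p>2$, and let $Z_1,\dots,Z_n$ be random elements of a finite-dimensional normed space. Suppose that there are numbers $\sigma_i\ge0$ such that
\[
\big\|\,|Z_a+\dots+Z_b|\,\big\|_p^2\le\sigma_a+\dots+\sigma_b
\]
for all $a\le b$. Then, with $A=(1-2^{1/p-1/2})^{-1}$,
\[
\Big\|\max_{b\le n}|Z_1+\dots+Z_b|\Big\|_p\le A(\sigma_1+\dots+\sigma_n)^{1/2}.
\]
\end{lemma}

\pf We use induction on $n$, the empty sum being trivial. Let $\sigma=\sum_i\sigma_i$ and $S_b=Z_1+\dots+Z_b$. Choose $h$ such that $\sum_{i<h}\sigma_i\le\sigma/2$ and $\sum_{i>h}\sigma_i\le\sigma/2$. Then
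\[
\max_{b\le n}|S_b|\le|S_h|+\max\Big\{\max_{b<h}|S_b|,\ \max_{b>h}|S_b-S_h|\Big\}.
\]
By the induction hypothesis, the $L^p$ norm of the right-hand side is at most
\[
\sigma^{1/2}+2^{1/p}A(\sigma/2)^{1/2}=A\sigma^{1/2}.
\]
\qed

\end{document}
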